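\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\title{Equivariant formality of nonorientable surface group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ti}[1]{\tilde{#1}}

\begin{document}

\maketitle

\begin{abstract}
Let $\Sigma$ be a closed nonorientable surface and $K$ a compact connected Lie group. Baird conjectured that the conjugation action on $Hom(\pi_1(\Sigma),K)$ is equivariantly formal, and proved this for $SU(2)$ and $SU(3)$. We determine exactly when the conjecture holds. If $K$ is simple and $\Sigma$ has negative Euler characteristic, it holds if and only if $K$ has rank at most two or $K=SO(7)$. The Klein bottle admits four more simple groups: $SU(4)$, $SO(6)$, $Spin(7)$ and $Spin(8)$. The classification covers punctured surfaces with arbitrary holonomy, and yields the equivariant cohomology ring in all the formal cases.
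\end{abstract}

\section{Introduction}

\subsection{Representation varieties}

Let $K$ be a compact connected Lie group with maximal torus $T$. For $c\in T$ put
$$\RR_c=\RR^g_c(K):=\Box^{-1}(c),\qquad \Box:K^{g+1}\to K,\quad \Box(k_0,\dots,k_g)=k_0^2\cdots k_g^2 .$$
If $\Sigma_g$ is the connected sum of $g+1$ projective planes, then $\RR^g_1(K)=Hom(\pi_1(\Sigma_g),K)$. Other values of $c$ prescribe the holonomy around a puncture. The torus acts by conjugation, and $\RR_c$ is \emph{equivariantly formal} (briefly, \emph{formal}) if $H_T^*(\RR_c)$ is free over $H^*(BT)$. Coefficients are complex throughout. For $c=1$ this is the same as freeness of $H_K^*(\RR_1)$ over $H^*(BK)$.

Baird conjectured that $\RR^g_1(K)$ is always formal (see \cite{B2,B3}). He proved this for $SU(2)$ \cite{B1}, and for all $K$ when $g=0$ \cite{B2}. In \cite{B4} he proved it for $SU(3)$, by combining his GKM-sheaves with his proof \cite{B3} of the antiperfection conjecture of Ho and Liu \cite{HL}. That paper also gives conjectural Betti numbers for $Spin(5)$ and $G_2$. It shows by computer that formality fails for $SU(4)$ and several larger groups when $c$ is \emph{regular}, and it reports a withdrawn claim that $\RR^1_1(SU(5))$ is not formal. The sheaf theory was developed further in \cite{AB}. As far as we know, no counterexample for a closed surface has been established, and for $g\geq1$ the conjecture has remained open in every simple type other than $A_1$ and $A_2$.

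\subsection{Main results}

From now on $g\geq 1$. Choose a finite cover $\psi:\ti K=U\times K_1\times\dots\times K_s\to K$, where $U$ is a torus and the $K_i$ are simple and simply connected.

\begin{thm}\label{main}
The variety $\RR^g_c(K)$ is equivariantly formal if and only if each $K_i$ satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $K_i$ has rank at most two.
\item[(b)] $\psi(K_i)\cong SO(7)$.
\item[(c)] $g=1$, $K_i$ is $Spin(6)$, $Spin(7)$ or $Spin(8)$, and the $K_i$-component of every lift of $c$ is the square of a central element.
\end{itemize}
\end{thm}

Thus the conjecture fails for $SU(4)$ when $g\geq2$, and for $U(4)$ and all $SU(n)$, $n\geq5$, when $g\geq1$. In particular the claim withdrawn in \cite{B4} is true. In the formal cases, Corollary \ref{ring} describes the equivariant cohomology ring, and we obtain the following Betti numbers.

\begin{thm}\label{betti}
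The Poincar\'e polynomial of $\RR^g_c(K)$ is
\begin{align*}
&P_t(K)^g+t^{4e}(t^3+t^4+t^6+t^7)^g+t^{2e}(1+t^4)(t^4+2t^5+t^6)^g && (K=Sp(2),\ c=\pm1),\\
&P_t(K)^g+(1+t^4+t^8)(t^6+2t^7+t^8)^g && (K=G_2,\ c=1),\\
&2P_t(K)^g+2(1+t^4+t^8)\big(t^7(1+t)(1+t^3)^2\big)^g && (K=SO(7),\ c=1),
\end{align*}
where $e=0$ if $c=(-1)^g$ and $e=1$ otherwise. With $\omega_d=(1+t^{2d-1})/(1-t^{2d})$, the Poincar\'e series of $H^*_K(\RR^1_1(K))$ is
\begin{align*}
&2\omega_2\omega_3\omega_4-\omega_2+\omega_1(\omega_2-1)^2&&(K=Spin(6)),\\
&2\omega_2\omega_4\omega_6-\omega_2+(\omega_2-1)^3&&(K=Spin(7)),\\
&4\omega_2\omega_4^2\omega_6-6\omega_2\omega_4+3\omega_2+(\omega_2-1)^4&&(K=Spin(8)).
\end{align*}
\end{thm}

We do not compute the Betti numbers in the non-formal cases.

The strategy is as follows. In \S\ref{gkm} we rewrite the global sections of Baird's GKM-sheaf in terms of logarithmic forms. Cases (a) and (b) are proved in \S\ref{morse} by Morse theory on a path space, in the manner of Bott, Tolman and Weitsman \cite{BTW}. As in \cite{B3}, differentials are shown to vanish by comparison with subgroups of semisimple rank one. Some critical sets have finite stabilizers and are invisible to these subgroups. For $Sp(2)$ and $G_2$ we remove them by measuring energy with an almost polygonal norm. For $SO(7)$ we show that the unwanted critical sets have nonorientable negative bundles and contribute nothing. Case (c) is proved in \S\ref{klein} by filtering over the alcove. In \S\ref{calc} a local cohomology calculation in rank three excludes all other cases.

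\section{GKM theory}\label{gkm}

Write $r$ for the rank, $W$ for the Weyl group, $\lie t\subset\lie k$ for the real Lie algebras, and $A=H^*(BT)$. A root $\alpha$ has coroot $h_\alpha\in\lie t$ and cocharacter $\alpha^\vee$. An element of $T$ is \emph{regular} if no root is trivial on it. We use \v Cech cohomology for compact spaces.

\subsection{Fixed points and covering groups}

Formality passes to products, to quotients by finite groups commuting with $T$, and to fixed sets of subtori. The fixed set of a subtorus $S$ is $\RR_c(Z_K(S))$, so formality passes from $K$ to its Levi subgroups. If $\psi:\ti K\to K$ is a finite cover with kernel $C$, then
\begin{equation}\label{cover}
\RR_c(K)=\coprod_{\ti c\in\psi^{-1}(c)/C^2}\RR_{\ti c}(\ti K)/\Gamma,\qquad \Gamma=\{z\in C^{g+1}\mid \Box(z)=1\},
\end{equation}
where $C^2$ denotes the subgroup of squares.

\begin{thm}[\cite{B1}]\label{su2}
For all $c$, the variety $\RR^g_c(SU(2))$ is formal. If $c$ is regular, its Poincar\'e polynomial is $(1+t^3)^g+(t+t^2)^g$, and for $g=1$ it is diffeomorphic to $S^1\times S^2$.
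\end{thm}

\subsection{Global sections}

Suppose first that $K=\ti K$. Let $T_2$ be the $2$-torsion subgroup of $T$ and $\V=\{v\in T\mid v^2=c\}$. The map $k\mapsto(k_0\cdots k_g;k_1,\dots,k_g)$ identifies $\RR_c^T$ with $\V\times T^g$. Therefore
$$H_T^*(\RR_c^T)=\bigoplus_{\chi\in\hat T_2}\ell_\chi\otimes\Omega^{\otimes g}.$$
Here $\ell_\chi$ is the line of functions on $\V$ transforming by $\chi$, the algebra $\Omega=H_T^*(T)$ consists of the polynomial forms on $\lie t$ (with $\deg x=2$ and $\deg dx=1$), and tensor powers are over $A$. Let $W_c$ and $W_\chi$ be the stabilizers of $c$ and $\chi$. An element $w\in W_c\cap W_\chi$ acts on $\ell_\chi$ by $\chi(w(v)v^{-1})$, for any $v\in\V$.

Call a root $\alpha$ \emph{even} or \emph{odd} according as $\chi(\alpha^\vee(-1))$ is $1$ or $-1$. Complete $\alpha$ to a basis by linear forms $\beta_j$ orthogonal to $\alpha$. Let $N^\chi_\alpha\subset\Omega$ be the free $A\otimes\wedge(d\beta_j)$-module on $\{1,\alpha\, d\alpha\}$ if $\alpha$ is even, and on $\{\alpha,d\alpha\}$ if $\alpha$ is odd. Set
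$$N^\chi_g=\bigcap_\alpha (N_\alpha^\chi)^{\otimes g},\qquad M^\chi=(\ell_\chi\otimes N_g^\chi)^{W_c\cap W_\chi}.$$

\begin{thm}[{\cite[Theorems 2.8, 3.2--3.4, Proposition 4.1]{B4}}]\label{sections}
Restriction to fixed points maps $H_T^*(\RR_c)$ to the ring $H^0(\F_{\RR_c})\subset H_T^*(\RR_c^T)$ of global sections of the GKM-sheaf. The kernel is torsion and the cokernel is supported in codimension at least two. Moreover
$$H^0(\F_{\RR_c})^{W_c}=\Big(\bigoplus_\chi\ell_\chi\otimes N_g^\chi\Big)^{W_c}\cong\bigoplus_{[\chi]\in\hat T_2/W_c}M^\chi.$$
\end{thm}

\begin{cor}\label{ring}
Let $K$ be arbitrary, suppose that $\RR_c(K)$ is formal, and let $\ti c$ be a lift of $c$. Then there is an isomorphism of rings
$$H_T^*(\RR_{\ti c}(\ti K)/\Gamma)^{W_{\ti c}}\cong\Big(\bigoplus_{\chi|_{C\cap\ti T_2}=1}\ell_\chi\otimes N_g^\chi\Big)^{W_{\ti c}}.$$
Further, let $\chi$ be a character of $K_i\cap\ti T_2$ that is trivial on $C\cap K_i\cap\ti T_2$. Then the module $M^\chi$, formed for $K_i$ and the component $c_i$ of $\ti c$, is free over $H^*(BK_i)$.
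\end{cor}

\begin{proof}
Take $\Gamma$-invariants in Theorem \ref{sections}. An injection of a free module into a torsion-free module, with cokernel supported in codimension two, is bijective. An element $z\in\Gamma$ acts on $\ell_\chi\otimes\Omega^{\otimes g}$ by $\chi(z_0\cdots z_g)$, and these products fill $C\cap\ti T_2$. This proves the isomorphism. For the last claim, extend $\chi$ to a character of $\ti T_2$ trivial on $C\cap\ti T_2$. The corresponding summand is free over $A^W$. It is the tensor product over $\C$ of nonzero modules attached to the factors of $\ti K$, so each of these is free.
\end{proof}

\subsection{Logarithmic forms}

Fix $\chi$. Let $W'\subset W_\chi$ be generated by the reflections in even roots, and let $B=A^{W'}$, a polynomial ring. The product $D$ of the positive odd roots lies in $B$. Indeed, an even reflection preserves $D$ up to sign, and $D$ does not vanish on its mirror. Let $E=\Omega^1_B(\log D)$ be the module of logarithmic one-forms \cite{Sa}. (For related modules attached to Coxeter arrangements, see \cite{AY}.)

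\begin{lem}\label{log}
We have $N_g^\chi=A\otimes_B\big((D\cdot\wedge^\bullet E)^{\otimes g}\big)^{**}$, where $**$ denotes the reflexive hull over $B$.
\end{lem}

\begin{proof}
Both sides are reflexive, so we compare them at primes of height one. Away from the root hyperplanes both equal $\Omega^{\otimes g}$. At the generic point of an even hyperplane, $D$ is a unit and $A\otimes_BE$ has basis $\alpha\,d\alpha,d\beta_j$. At the generic point of an odd hyperplane, $A$ is \'etale over $B$, the ratio $D/\alpha$ is a unit, and $A\otimes_BE$ has basis $d\alpha/\alpha,d\beta_j$.
\end{proof}

Let $\vol$ be the volume form of $B$. Since $D\,\vol$ is a multiple of $\prod_{\alpha>0}\alpha\cdot dx_1\cdots dx_r$, it is $W$-invariant. Hence $D$ and $\vol$ transform by the same sign character $\delta$ of $W_\chi$, and the generator $\vol/D$ of $\det E$ is invariant.

\section{Morse theory on the path space}\label{morse}

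\begin{thm}\label{positive}
If $K$ is $SU(3)$, $Sp(2)$, $G_2$ or $SO(7)$, then $\RR^g_c(K)$ is formal for every $c$.
\end{thm}

In this section $K$ is one of these groups or $SU(2)$.

\subsection{Broken geodesics}

Fix an invariant inner product on $\lie k$. Let $\PP$ be the space of pairs $(k,\gamma)$, where $k\in K^{g+1}$ and $\gamma:[0,1]\to K$ is an $H^1$ path from $c$ to $\Box(k)$. Let $\PP^a$ be the subset on which $\int|\dot\gamma|^2\leq a$, so that $\PP^0=\RR_c$.

\begin{lem}\label{path}
For each component $\PP'$ of $\PP$, projection to $(k_1,\dots,k_g)$ induces an isomorphism $H_T^*(K^g)\cong H_T^*(\PP')$. The module $H_T^*(\PP)$ is free and injects into $H_T^*(\RR_c)$.
\end{lem}

\begin{proof}
The fibre of $\PP\to K^g$ is a homotopy fibre of the squaring map, which doubles homotopy classes. If $K$ is simply connected, this fibre is connected with finite homotopy groups, hence rationally acyclic. For $SO(7)$, the squaring map lifts to $Spin(7)$. Then $\PP$ has one component for each lift of $c$, and the same conclusion holds for each. Every component contains some $\{v\}\times T^g\subset\RR_c^T$. Finally, $H_T^*(K^g)$ is free and injects into $H_T^*(T^g)$.
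\end{proof}

Fix $b>0$ and an $\Ad$-invariant norm on $\lie k$, smooth away from $0$, with $\frac12|u|\leq\|u\|\leq|u|$. Put $\phi(u)=\|u\|^2$. For $n$ large compared with $b$, define
$$\E(k,u)=\frac1n\sum_{j=1}^n\phi(u_j),\qquad Y=\{(k,u)\in K^{g+1}\times\lie k^n\mid \Box(k)=c\,e^{u_1/n}\cdots e^{u_n/n},\ \E<b+1\}.$$
Then $Y$ is an open subset of $K^{g+n}$. The function $\E:Y\to[0,b+1)$ is proper and $C^1$, and it is smooth where all $u_j\neq0$. Write $Y^a=\{\E\leq a\}$, and write $X^a$ for the analogous set defined with the Euclidean norm. Regarding $u$ as a broken geodesic, we have
\begin{equation}\label{sandwich}
X^a\subset Y^a\subset X^{4a}\qquad(a\leq b).
\end{equation}
For $a\leq 4b$, the set $X^a$ is an equivariant deformation retract of $\PP^a$ \cite[\S16]{Mi}.

\begin{lem}\label{crit}
A point $(k,u)$ is critical if and only if there is $\xi\in\lie k$ such that
\begin{equation}\label{criteq}
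\nabla\phi(u_j)=\xi\ \text{ for all } j,\qquad \Ad(k_i)\xi=-\xi\ \text{ for all } i.
\end{equation}
In that case $c$ fixes $\xi$.
\end{lem}

\begin{proof}
Use left trivializations and a Lagrange multiplier $\xi$. Since $\nabla\phi(u_j)$ commutes with $u_j$, it is the gradient of $\frac1n\phi(u_j)$ as a function of $e^{u_j/n}$. The conditions are therefore $\nabla\phi(u_j)=\Ad(e^{u_{j+1}/n}\cdots e^{u_n/n})\xi$, together with orthogonality of $\xi$ to the image of
$$d\Box(\eta)=\sum_i\Ad(k_{i+1}^2\cdots k_g^2)^{-1}(1+\Ad\, k_i^{-1})\eta_i .$$
Descending induction on $j$ and on $i$ gives (\ref{criteq}). Both $\Box(k)$ and the $e^{u_j/n}$ fix $\xi$, so $c$ does too.
\end{proof}

Let $Z_\xi$ be the set of solutions of (\ref{criteq}), so that $Z_0=\RR_c$. Until the proof of Theorem \ref{positive}, \emph{assume that $c$ is regular}. Then $\xi\in\lie t$.

\subsection{The case $K=SU(2)$}

Part (i) of the next lemma is a punctured version of the antiperfection found by Ho and Liu \cite{HL}. A \emph{sign system} is an equivariant local system of rank one with monodromy $\pm1$. Let $X_\infty^a\subset X^a$ be the subset on which $|u_j|^2\leq a$ for all $j$.

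\begin{lem}\label{rankone}
Let $K=SU(2)$ and $a\geq0$.
\begin{itemize}
\item[(i)] The restriction $H_T^*(X^a)\to H_T^*(\RR_c)$ is injective.
\item[(ii)] The space $X^a_\infty$ is connected, and $H_T^*(X^a_\infty;o)$ is free over $A$ for every sign system $o$.
\end{itemize}
\end{lem}

\begin{proof}
At a critical point with $\xi\neq0$, each $k_i$ is a unit imaginary quaternion orthogonal to $\xi$, and the path is a geodesic from $c$ to $(-1)^{g+1}$. These geodesics are nondegenerate, with indices $0,2,4,\dots$ in order of length. Each gives a critical torus $(S^1)^{g+1}$, on which $T$ acts nontrivially by translations.

Near this torus write $k_i=e_i\exp(s_ie_i)$, with $e_i$ a unit imaginary quaternion. Then $k_i^2=-\exp(2s_ie_i)$. So the coordinate $y_i=\langle\xi,e_i\rangle$ enters the Hessian only through a nonzero multiple of $s_iy_i$. The normal Hessian is thus the sum of $g+1$ hyperbolic planes and the index form of the geodesic. The critical tori are nondegenerate, with indices $g+1+2j$ for $j\geq0$.

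The Morse inequalities bound the Poincar\'e series of $H_T^*(\PP,\RR_c)$ above by $\sum_jt^{g+1+2j}(1+t)^g$. By Theorem \ref{su2} and Lemma \ref{path}, that series equals $t(t+t^2)^g/(1-t^2)$, so the bound is attained. Hence $H_T^*(\PP,\RR_c)\to H_T^*(X^a,\RR_c)$ is onto. By Lemma \ref{path}, so is the coboundary $H_T^{*-1}(\RR_c)\to H_T^*(X^a,\RR_c)$. This proves (i). Since $A$ is a principal ideal domain, $H_T^*(X^a)$ is free.

The space $\PP$ is simply connected, and is obtained from $X^a$ by attaching cells. These have dimension at least three, unless $g=1$ and $a$ is less than the first positive critical value. So $X^a$ is either simply connected or homotopy equivalent to $S^1\times S^2$. In the latter case a nontrivial sign system has no cohomology. Thus (ii) holds with $X^a$ in place of $X_\infty^a$.

Finally, define an equivariant map $X^a\to X_\infty^a$ by choosing new break points equally spaced in arc length. Its restriction to $X^a_\infty$ is homotopic to the identity, by sliding the break points linearly in arc length. So $X^a_\infty$ is an equivariant homotopy retract of $X^a$, and (ii) follows.
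\end{proof}

\subsection{The choice of norm}

For $SU(3)$ and $SO(7)$ we use the Euclidean norm. Let $K$ be $Sp(2)$ or $G_2$, so that the longest element $w_0$ is $-1$. All elements of the coset $\dot w_0T$ have the same square $z$. The set
$$\Xi=\{u\in\lie t\setminus0\mid c\,e^u=z^{g+1},\ |u|\leq2\sqrt{b+1}\}$$
is finite. Let $\varpi_1,\varpi_2$ be unit vectors on the walls of a chamber. For $\lambda$ slightly less than $1$, consider the polygon in $\lie t$ defined by $\langle w\varpi_1,u\rangle\leq1$ and $\lambda\langle w\varpi_2,u\rangle\leq1$ for $w\in W$. Its sides are perpendicular to the walls, and its corners are regular. Choose $\lambda$ so that no ray through a corner meets $\Xi$. Round the corners smoothly and $W$-invariantly, so slightly that every ray through $\Xi$ still meets a flat side.

The result is the unit ball of a norm on $\lie t$ with $\frac12|u|\leq\|u\|\leq|u|$, which we extend invariantly to $\lie k$. The extension is smooth away from $0$. Indeed, near a singular $u\neq0$ it is linear on the Lie algebra of the centralizer of $u$, which is a slice for the adjoint action.

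With this norm, $Z_\xi$ is empty for regular $\xi$. Otherwise all $k_i$ lie in $\dot w_0T$ and all $u_j$ lie in $\lie t$. The mean $\bar u$ of the $u_j$ then lies in $\Xi$, and $\nabla\phi(\bar u)=\xi$ by convexity. But $\nabla\phi$ takes singular values on $\Xi$.

Every singular $\xi$ is a multiple of a coroot $h_\alpha$. For such $\xi\neq0$, let $\lie l=\R h_\alpha\oplus\lie{su}(2)$ be its centralizer. The flat side with normal $\xi$ sweeps out a ball under conjugation:
\begin{equation}\label{ball}
\{u\in\lie k\mid\nabla\phi(u)=\xi\}=\{u_0+v\mid v\in\lie{su}(2),\ |v|\leq\rho\}
\end{equation}
for some $u_0\in\R h_\alpha$ and $\rho>0$. In the Euclidean cases this set is the single point $u_0=\xi/2$.

\subsection{Critical sets}

For $\xi\neq0$ let $L=Z_K(\xi)$, $\lie m=\lie l^\perp$ and $L^-=\{k\mid\Ad(k)\xi=-\xi\}$. If $Z_\xi$ is nonempty, then $L^-$ is a coset of $L$.

\begin{lem}\label{thom}
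Only finitely many $Z_\xi$ are nonempty. If $e>0$ is a critical value and $\epsilon$ is small, then
$$H_T^*(Y^{e+\epsilon},Y^{e-\epsilon})\cong\bigoplus_{\E(Z_\xi)=e}H_T^*(Z_\xi;o_\xi)$$
up to a degree shift on each component. Here $o_\xi$ is the orientation system of the negative bundle of the Hessian.
\end{lem}

\begin{proof}
Let $Y_\xi\subset Y$ be the submanifold on which all $k_i\in L^-$ and all $u_j\in\lie l$. Let $\lie a$ be the $(-1)$-eigenspace of $L^-$ on the centre of $\lie l$. By the formula for $d\Box$, the image of $(L^-)^{g+1}$ under $\Box$ lies in one coset of the closed normal subgroup of $L$ with Lie algebra $\lie l\cap\lie a^\perp$. So on $Y_\xi$ the projection of $\bar u=\frac1n\sum u_j$ to $\lie a$ lies in a coset of a lattice. On $Z_\xi$ this projection is $u_0$, which is bounded and determines $\xi$. There are finitely many pairs $(L,L^-)$, so the first claim follows.

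On $\lie l$, the function $\phi(u)-\langle\xi,u\rangle$ attains its minimum exactly where $\nabla\phi(u)=\xi$. To see this, conjugate $u$ into $\lie t$ by $L$ and use convexity. Since $\langle\xi,\bar u\rangle$ is locally constant on $Y_\xi$, the set $Z_\xi$ is the minimum set of $\E$ on a neighbourhood of $Z_\xi$ in $Y_\xi$.

A normal bundle to $Y_\xi$ consists of the variations of the $k_i$ and the $e^{u_j/n}$ in directions from $\lie m$. The differential $d\E$ vanishes on this bundle, because $\nabla\phi(u_j)\in\lie l$. So a null vector of the normal Hessian at a point of $Z_\xi$ is a null vector of the full Hessian. It therefore solves (\ref{criteq}) to first order, with some variation $\dot\xi$ of $\xi$. The deduction that $c$ fixes $\xi$ also holds to first order, so $\dot\xi\in\lie t\subset\lie l$. If $\eta_i$ is the variation of $k_i$, then
$$\Ad(k_i)\big([\eta_i,\xi]+\dot\xi\big)=-\dot\xi .$$
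The $\lie m$-component of this equation gives $[\eta_i,\xi]=0$, so $\eta_i=0$. In the same way, the equation $\Ad(e^{u_j/n})\xi=\xi$ forces the variation of $e^{u_j/n}$ to vanish. Hence the normal Hessian is nondegenerate.

By the Morse lemma with parameters, $\E=\E|_{Y_\xi}+|v_+|^2-|v_-|^2$ near $Z_\xi$. Thus $\E$ is minimally degenerate, with minimizing manifold $\{v_-=0\}$. The formula is the Thom isomorphism for such functions \cite[\S10]{Ki}, \cite[\S9]{BTW}, with twisted coefficients because the negative bundle need not be orientable.
\end{proof}

\begin{lem}\label{coroot}
If $\xi$ is a nonzero multiple of $h_\alpha$, with $\alpha$ long when $K=SO(7)$, then $H_T^*(Z_\xi;o_\xi)$ is a free $A/(\alpha)$-module.
\end{lem}

\begin{proof}
The group $L$ is finitely covered by $U_\alpha\times S$, where $U_\alpha$ is the image of $\alpha^\vee$. The group $S$ is $U(1)$ for $SU(3)$, is $SU(2)$ for $Sp(2)$ and $G_2$, and is $SU(2)^2$ for $SO(7)$. A representative of the reflection in $\alpha$ acts on $S$ by an inner automorphism, so some $\nu\in L^-$ centralizes the image of $S$. Then $\nu$ inverts $U_\alpha$, and $\nu^2$ is central in $L$.

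Write $k_i=\nu a_iy_i$ with $a_i\in U_\alpha$ and $y_i\in S$, so that $k_i^2=\nu^2y_i^2$. This shows that $Z_\xi$ is finitely covered by a disjoint union of spaces $U_\alpha^{g+1}\times X$. In the Euclidean cases $X=\RR_{c'}(S)$. In the others, (\ref{ball}) gives $X=X_\infty^{\rho^2}$, formed for $SU(2)$ and $c'$. The element $c'\in S$ is a preimage of $\nu^{-2g-2}c\,e^{u_0}$, and is therefore regular.

Let $T_S$ be the maximal torus of $S$. The circle $U_\alpha$ acts only on the first factor, by nontrivial translations, and $T_S$ acts only on $X$. So $H_T^*(Z_\xi;o_\xi)$ is a summand of a sum of modules
$$H^*_{U_\alpha}(U_\alpha^{g+1};o_1)\otimes H^*_{T_S}(X;o_2),$$
for sign systems $o_1$ and $o_2$. The first factor is annihilated by $\alpha$. The second is free over $H^*(BT_S)=A/(\alpha)$. This is clear if $S=U(1)$, and otherwise follows from Lemma \ref{rankone}(ii), which includes $X^0_\infty=\RR_{c'}$.
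\end{proof}

For $SU(3)$, every $\xi\in\lie t$ conjugate to $-\xi$ is a multiple of a coroot. So Lemma \ref{coroot} accounts for all critical sets in rank two. The remaining ones for $SO(7)$ behave differently from the $U(n)$ strata of \cite{HLR}, whose normal bundles are orientable.

\begin{lem}\label{orient}
If $K=SO(7)$ and $\xi$ is not a multiple of the coroot of a long root, then $H_T^*(Z_\xi;o_\xi)=0$.
\end{lem}

\begin{proof}
Some nonzero eigenvalue of $\xi$ on $\C^7$ has odd multiplicity $d$. Let $\mu:U(1)\to T$ be the centre of the corresponding factor $U(d)$ of $L$. Since $L^-$ inverts $\mu$, the rule $k_0\mapsto k_0\mu(e^{is})$ preserves $k_0^2$. It defines a free circle action on $Z_\xi$ commuting with $T$. By the Leray spectral sequence, it suffices to show that $o_\xi$ is nontrivial on every orbit.

Fix a critical point with $k_0=\kappa$. Write $\lie m=\lie m_+\oplus\lie m_-\oplus\lie m'$, where $\lie m_\pm$ are the $(\pm1)$-eigenspaces of $\Ad\,\kappa$ and $\lie m'$ is their orthogonal complement. For $\eta_\pm\in\lie m_\pm$ and $\zeta\in\lie m'$, parametrize the normal variations of $k_0$ by
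$$k_0=e^\zeta e^{\eta_-}\kappa\, e^{\eta_+}e^{-\eta_-}e^{-\zeta},\qquad\text{so that}\qquad k_0^2=e^\zeta\kappa^2\exp\big(2\Ad(e^{\eta_-})\eta_+\big)e^{-\zeta}.$$
Then $\eta_-$ enters the Hessian only through a nonzero multiple of $\langle\xi,[\eta_-,\eta_+]\rangle$. This is a perfect pairing, since $\ad\,\xi$ is invertible on $\lie m$ and anticommutes with $\Ad\,\kappa$. Hence the normal Hessian is the sum of a hyperbolic form on $\lie m_-\oplus\lie m_+$ and its restriction to $\eta_\pm=0$. That restriction depends on $\kappa$ only through $\kappa^2$, so it is constant along the orbit.

Over the orbit, the negative bundle is therefore the sum of the bundle of spaces $\lie m_-$ and a trivial bundle. As $\kappa\mu(e^{is})$ is the conjugate of $\kappa$ by $\mu(e^{-is/2})$, the monodromy of $o_\xi$ is the determinant of $\Ad\,\mu(-1)$ on $\lie m_-$.

Let $V\cong\R^{2d}\otimes\R^{7-2d}$ be the $(-1)$-eigenspace of $\Ad\,\mu(-1)$. The monodromy is $(-1)^{\dim(V\cap\lie m_-)}=\det(\Ad\,\kappa|_V)$. The polar decomposition of $\ad\,\xi$ gives $V$ a complex structure, of odd dimension $d(7-2d)$, for which $\Ad\,\kappa$ is antilinear. So the determinant is $-1$.
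\end{proof}

\subsection{Proving Theorem \ref{positive}}

\begin{prop}\label{perfect}
For $a\leq b$, the restriction $H_T^*(Y^b,\RR_c)\to H_T^*(Y^a,\RR_c)$ is onto. The module $H_T^*(Y^a,\RR_c)$ has a finite filtration in which each quotient is free over $A/(\alpha)$ for some root $\alpha$.
\end{prop}

\begin{proof}
By Lemmas \ref{thom}--\ref{orient}, each $H_T^*(Y^{e+\epsilon},Y^{e-\epsilon})$ is a finite sum of such free modules. It suffices to show that the coboundary
\begin{equation}\label{cobound}
H_T^{*-1}(Y^{e-\epsilon},\RR_c)\to H_T^*(Y^{e+\epsilon},Y^{e-\epsilon})
\end{equation}
vanishes. The target injects into the sum of its localizations at the primes $(\alpha)$. By the localization theorem we may therefore pass to the fixed sets of the identity component $U$ of $\ker\alpha$.

The group $Z_K(U)$ is finitely covered by $U\times SU(2)$. On $(Y^a)^U$ write $u_j=z_j+v_j$, with $z_j$ tangent to $U$ and $v_j\in\lie{su}(2)$. For $0\leq t\leq1$ we have $\phi(tz_j+v_j)\leq\phi(z_j+v_j)$. This is clear for the Euclidean norm. For $Sp(2)$ and $G_2$, conjugate $v_j$ into $\R h_\alpha$, and use convexity and the reflection in the root orthogonal to $\alpha$. Replace $z_j$ by $tz_j$, and multiply $k_0$ by $\exp((t-1)\sum z_j/2n)$. This retracts $(Y^a)^U$ onto the subset where all $z_j=0$.

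On $\lie{su}(2)$ the function $\phi$ is a multiple of $|v|^2$. So this subset is finitely covered by a disjoint union of spaces $\RR_{c_1}(U)\times X^{a'}$, with $X^{a'}$ formed for $SU(2)$ and a regular element. By Lemma \ref{rankone}(i) and transfer, $H_T^*((Y^a)^U)\to H_T^*(\RR_c^U)$ is injective. Every class in $H_T^*((Y^{e-\epsilon})^U,\RR_c^U)$ is then the coboundary of a class on $\RR_c^U$. It therefore extends over $(Y^{e+\epsilon})^U$, and (\ref{cobound}) vanishes.
\end{proof}

We use the following result of Allday, Franz and Puppe \cite[Corollary 1.4]{AFP}, due to Allday when $r=2$. \emph{If a torus of rank $r$ acts on a closed orientable manifold, and the equivariant cohomology is a syzygy of order at least $r/2$, then it is free.} First syzygies are the torsion-free modules, and second syzygies are the reflexive ones.

\begin{proof}[Proof of Theorem \ref{positive}]
We treat the groups of rank two first, and then $SO(7)$. By Theorem \ref{su2} and (\ref{cover}), the theorem is then known at each stage for all proper Levi subgroups.

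\emph{Generic $c$.} Suppose that $c$ is regular and is also a regular value of $\Box$. Such $c$ are dense in $T$, by Sard's theorem and equivariance. Choose $r-1$ linear forms that form a basis together with any one root. By Proposition \ref{perfect}, they are a regular sequence on $H_T^*(Y^b,\RR_c)$.

Choose a norm and an integer $n$ for each $b=4^i$. By (\ref{sandwich}), the resulting modules $H_T^*(Y^b,\RR_c)$ are interleaved with the modules $H_T^*(\PP^b,\RR_c)$, so their inverse limit is $H_T^*(\PP,\RR_c)$. All are finite dimensional in each degree. Hence the limit commutes with Koszul homology, and the sequence is regular on $H_T^*(\PP,\RR_c)$. By Lemma \ref{path}, $H_T^*(\RR_c)$ has depth at least $r-1$.

At any homogeneous prime other than the maximal one, the localization theorem identifies $H_T^*(\RR_c)$ with the free module belonging to a proper Levi subgroup. So $H_T^*(\RR_c)$ is torsion-free if $r=2$, and reflexive if $r=3$. As $\RR_c$ is a closed orientable manifold, it is formal by \cite{AFP}.

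\emph{Arbitrary $c$.} The variety $\RR_c$ is a finite $T$-CW complex \cite{PS}, so it is an equivariant retract of a neighbourhood in $K^{g+1}$. Choose $a>0$ so that this neighbourhood contains all $k$ with $\Box(k)$ within $3\sqrt a$ of $c$. Choose a generic $c'=c\,e^{-u}$ with $u\in\lie t$ and $|u|^2\leq a$. Form $\PP$ and $Y$ using $c'$, with $b\geq4a$. The map $k\mapsto(k,u,\dots,u)$ makes $\RR_c$ an equivariant retract of $Y^a$.

Fix a degree $d$. By finite dimensionality, we may choose $b$ so large that $H_T^*(\PP^b,\RR_{c'})$ and $H_T^*(\PP,\RR_{c'})$ have the same image in $H_T^*(\PP^{4a},\RR_{c'})$ in degrees up to $d+1$. We have $Y^a\subset X^{4a}\subset X^b\subset Y^b$. So Proposition \ref{perfect} shows that $H_T^*(\PP,\RR_{c'})\to H_T^*(Y^a,\RR_{c'})$ is onto in those degrees. By Lemma \ref{path}, the sequence
$$0\to H_T^*(Y^a)\to H_T^*(\RR_{c'})\to H_T^{*+1}(Y^a,\RR_{c'})\to0$$
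is exact in degrees up to $d$. The middle term is free, and the last has projective dimension at most one. Thus $\Tor_1^A(H_T^*(Y^a),\C)$ vanishes in internal degrees up to $d$, and so does its summand $\Tor_1^A(H_T^*(\RR_c),\C)$. Since $d$ is arbitrary, $H_T^*(\RR_c)$ is free.
\end{proof}

\section{The Klein bottle}\label{klein}

\begin{thm}\label{kleinthm}
If $K$ is $Spin(6)$, $Spin(7)$ or $Spin(8)$, then $\RR^1_1(K)$ is formal, with the Poincar\'e series stated in Theorem \ref{betti}.
\end{thm}

\subsection{Filtration over the alcove}

Setting $a=k_0$ and $b=k_0k_1$ identifies $\RR^1_1$ with $\{(a,b)\mid aba^{-1}=b^{-1}\}$. The conjugacy class of $b$ lies in the subset of the closed alcove fixed by $-w_0$. This subset is a simplex. Its faces $F_J$ are indexed by the proper $(-w_0)$-stable sets $J$ of nodes of the extended Dynkin diagram.

For $b\in\exp F_J$, the centralizer $L_J$ of $b$ is connected with simple roots $J$, and $a$ ranges over $\dot w_0L_J$. Filtering by the dimension of the face gives a spectral sequence converging to $H_K^*(\RR^1_1)$, with first page
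\begin{equation}\label{complex}
C^p=\bigoplus_{\dim F_J=p}H^*_{L_J}(\dot w_0L_J).
\end{equation}
The differential is the simplicial coboundary, formed from restriction maps.

Let $B_J=H^*(BL_J)$ and $\bar B_J=B_J/(f-w_0f\mid f\in B_J)$. Let $\Omega_J$ be the algebra of differential forms of $\bar B_J$. The following calculation is essentially known (compare \cite{B5}); we need its naturality.

\begin{lem}
There are isomorphisms $\Omega_J\cong H^*_{L_J}(\dot w_0L_J)$ compatible with restriction.
\end{lem}

\begin{proof}
Choose homogeneous generators $f_i$ of $B_J$ with $w_0f_i=\pm f_i$. The invariant ones freely generate $\bar B_J$. Let $Q$ be the homotopy quotient of $\dot w_0L_J$. The space $S^1\times Q$ carries a tautological bundle with group $L_J\cup\dot w_0L_J$. The characteristic class of an invariant $f\in B_J$ has K\"unneth components that we call $f$ and $df$.

An anti-invariant element gives a class with coefficients twisted along $S^1$, and such classes vanish. So products of two anti-invariant elements map to zero, and we obtain a natural homomorphism $\Omega_J\to H^*(Q)$. In the Serre spectral sequence of $Q\to BL_J$, the primitive generator $y_i$ of the fibre transgresses to $f_i-w_0f_i$. For invariant $f_i$, the class $df_i$ restricts to $\pm y_i$. Hence the homomorphism is bijective.
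\end{proof}

\subsection{Exactness and depth}

\begin{proof}[Proof of Theorem \ref{kleinthm}]
The $(-w_0)$-orbits of nodes form a star, with a centre $m$ and a set $O$ of mutually orthogonal outer nodes. For $Spin(7)$ and $Spin(8)$ we have $w_0=-1$, the centre $m$ is the trivalent node, and $|O|=r$. For $Spin(6)=SU(4)$ we have $m=\{\alpha_1,\alpha_3\}$ and $O=\{\alpha_0,\alpha_2\}$.

Put $z_i=\alpha_i^2$, and let $q$ be the invariant quadratic form. For $J\subset O$ we have $\bar B_J=\C[z_i\mid i\in J]$, with one additional linear generator $x$ in the case of $Spin(6)$. If $J$ contains $m$, then $\bar B_J$ is
\begin{itemize}
\item $A^W$, if $J$ has the type of $K$;
\item $\C[q,f_J]$ with $f_J$ quartic, if $J$ has type $B_2$, or has type $A_3$ and $K\neq Spin(6)$;
\item $\C[q]$, if $J=m$ or $J$ has type $A_2$.
\end{itemize}

\emph{The complex (\ref{complex}) is exact in positive degrees.} The sets $J\subset O$ give a subcomplex. It is the tensor product of the surjections $\C[z_i,dz_i]\to\C$ (and of $\C[x,dx]$ for $Spin(6)$), so it is exact in positive degrees. In the quotient complex, split
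$$\Omega_J=\C[q,dq]\oplus\Omega_J^+,\qquad \Omega_J^+=\ker(\Omega_J\to\Omega_m).$$
The first summands form the cochain complex of a simplex with constant coefficients. The second summands vanish in degrees $p\geq2$, so we need only show that those in degree one lie in the image.

For $Spin(6)$ there are none. For $Spin(7)$ there is one, of type $B_2$, and restriction from type $B_3$ is onto.

For $Spin(8)$ there are four terms of type $D_4$ in degree zero and six of type $A_3$ in degree one. They are indexed by the vertices and edges of a tetrahedron. For $J=\{m,i,j\}$, restriction identifies $\bar B_J$ with the symmetric polynomials in $z_i,z_j$, and we take $f_J=z_iz_j$. Then $\Omega_J^+$ is spanned over $\C[q,dq]$ by the $f_J^k$ and $d(f_J^k)$ with $k\geq1$. It suffices to hit each $f_J^k$.

Number the outer nodes $1,\dots,4$. The quartic
$$\lambda_1(z_1z_2+z_3z_4)+\lambda_2(z_1z_3+z_2z_4)+\lambda_3(z_1z_4+z_2z_3)$$
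is $W$-invariant when $\lambda_1+\lambda_2+\lambda_3=0$, and it vanishes on the coroots. Placed at any vertex, it restricts to $\lambda_1f_J$, $\lambda_2f_J$, $\lambda_3f_J$ on the three incident edges. For $k\geq2$, the coordinatewise product $(1,-1,0)^{k-1}(1,0,-1)=(1,0,0)$ isolates a single $f_J^k$. For $k=1$, a functional on the span of the $f_J$ is an antisymmetric function $y_{ij}$ on oriented edges. If it annihilates the image, then $y_{ij}=y_i$ is independent of $j$. So $y_i=-y_j$ for all $i\neq j$, which forces $y=0$. This proves exactness.

It follows that $H_K^*(\RR^1_1)=H^0(C^\bullet)$. Taking the alternating sum of the Poincar\'e series of the $C^p$ gives the formulas of Theorem \ref{betti}.

\emph{Freeness.} Each $\Omega_J$ is a Cohen--Macaulay $A^W$-module of dimension $\dim\bar B_J$. For a term in degree $p$ this dimension is $r-p$, with the following exceptions: $J=m$ for $Spin(6)$, and $J$ of type $A_2$ or $A_3$ for the other two groups.

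For each exception, the map $\bar B_J\to\bar B_{J\setminus m}$ is either an isomorphism or the inclusion of the invariants of one reflection. So $\Omega_J\to\Omega_{J\setminus m}$ is split injective, and $\Omega_J$ is the only exceptional term mapping to $\Omega_{J\setminus m}$. The exceptional terms and their coboundaries therefore span an acyclic subcomplex. In the quotient, the term of degree $p$ is a summand of the sum of the unexceptional terms, so it has depth at least $r-p$. This quotient is a right resolution of $H^0(C^\bullet)$. By the depth lemma, $H^0(C^\bullet)$ has depth $r$, and so is free over $A^W$.
\end{proof}

\section{Cohomology calculations}\label{calc}

Let $H^i_+$ denote local cohomology at the homogeneous maximal ideal. Write $e(x)$ for the exponential map, normalized so that its kernel in a simply connected group is the coroot lattice. A weight determines a character of $T_2$ by restriction.

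\subsection{Types $A_3$, $B_3$ and $C_3$}

Use the standard coordinates $x_1,x_2,x_3$ for $Spin(6)$, $Spin(7)$ and $Sp(3)$, with elementary symmetric functions $\sigma_j$. For the characters below we have $B=\C[a,b,z]$, and $D$ is as shown up to a scalar.
\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
$K$ & $\chi$ & even roots & $(a,b,z)$ & $D$\\
\hline
$Spin(6)$ & $x_1$ & $x_2\pm x_3$ & $(x_1,\ x_2^2+x_3^2-x_1^2,\ x_2x_3)$ & $z^2-a^2b$\\
$Spin(7)$ & $\frac12\sigma_1$ & $x_i-x_j$ & $(\sigma_1,\ \sigma_2,\ 2\sigma_3-\sigma_1\sigma_2)$ & $z^2-a^2b^2$\\
$Sp(3)$ & $x_2+x_3$ & $2x_1,\ x_2\pm x_3$ & $(x_1^2,\ x_2^2+x_3^2-x_1^2,\ x_2x_3)$ & $z(z^2-ab)$\\
\hline
\end{tabular}
\end{center}
In each case $W_\chi/W'$ has order two. Its generator negates $z$ and fixes $b$. It negates $a$ in the first two cases and fixes $a$ in the third. Let $\varepsilon$ be its nontrivial character. Note that $\delta=1$ in the first two cases.

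\begin{lem}\label{local}
If $g\geq2$ or $K=Sp(3)$, then $H^2_+(N_g^\chi)$ contains every irreducible representation of $W_\chi$. Otherwise it contains every one except possibly $1$ and $\det$.
\end{lem}

\begin{proof}
Let $G$ be the module of derivations of $B$ that annihilate $D$. The dual $E^*$ is the direct sum of $G$ and the line generated by the Euler derivation. Since $\vol/D$ is invariant, $(\wedge^2E)^{**}\cong E^*$ equivariantly. By Lemma \ref{log}, $N_g^\chi$ has the summand $A\otimes_BG$, twisted by $\delta^g$. If $g\geq2$ it also has the summand $A\otimes_B(S^2G)^{**}$, with the same twist.

Let $I$ be the Jacobian ideal of $D$. The sequence $0\to G\to B^3\to I\to0$ gives $H^2_+(G)\cong H^0_+(B/I)\otimes\delta$. For $Sp(3)$ we have $I=(3z^2-ab,za,zb)$. The classes of $z$ and $z^2$ are nonzero in $H^0_+(B/I)$, so both $1$ and $\varepsilon$ occur.

In the other cases $D=z^2-a^2b^k$ with $k=1$ or $2$, and $I=(z,ab^k,a^2b^{k-1})$. The socle element $ab^{k-1}$ shows that $\varepsilon$ occurs in $H^2_+(G)$. As the partial derivatives are monomials, $G$ is generated by their pairwise syzygies
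$$\theta_1=ka\,\partial_a-2b\,\partial_b,\qquad\theta_2=z\,\partial_a+ab^k\partial_z,\qquad\theta_3=2z\,\partial_b+ka^2b^{k-1}\partial_z .$$
The relations among these form a free module of rank one. It is generated by $\varrho=z\theta_1-ka\theta_2+b\theta_3$, whose coefficients are coprime. Let $F$ be the free module on the $\theta_i$. We obtain a resolution
$$0\to F\stackrel{\varrho}{\to}S^2F\to S^2G\to0 .$$
Thus $S^2G$ has depth two and is locally free away from the origin, so it is reflexive. The entries of $\varrho$ lie in the maximal ideal, so $H^2_+(S^2G)$ contains the socle of $H^3_+(F)$. Since $\theta_2$ is invariant and $\theta_3$ is anti-invariant, both $1$ and $\varepsilon$ occur in $H^2_+(S^2G)$.

Applying $A\otimes_B-$ tensors these representations with the coinvariant algebra $Q$ of $W'$. As $Q$ restricts to the regular representation of $W'$, the representation $Q\otimes(1\oplus\varepsilon)$ is the regular representation of $W_\chi$. This proves the first claim.

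For the second we examine $Q\otimes\varepsilon$. For $Spin(6)$, the group $W_\chi$ is dihedral of order eight, and $Q$ is the sum of $1$, $\det$ and the irreducible representation of dimension two. For $Spin(7)$, we have $W_\chi=S_3\times\{\pm1\}$, and $Q$ is the sum of $1$, $\det$ and both irreducible representations of dimension two. In both cases $Q\otimes\varepsilon$ omits only $1$ and $\det$.
\end{proof}

\begin{prop}\label{rankthree}
Let $K$ be one of these three groups. Suppose that $M^\chi$ is free over $A^W$ for every $W$-conjugate $\chi$ of the listed character. Then $g=1$, $K\neq Sp(3)$, and $c$ is the square of a central element.
\end{prop}

\begin{proof}
Put $H=W_c\cap W_\chi$. Freeness gives $(\ell_\chi\otimes H^2_+(N_g^\chi))^H=H^2_+(M^\chi)=0$. By Frobenius reciprocity, $\mathrm{Ind}_H^{W_\chi}\ell_\chi$ shares no constituent with $H^2_+(N_g^\chi)$. Lemma \ref{local} then forces $g=1$ and $K\neq Sp(3)$. It also shows that $W_\chi^+=W_\chi\cap\ker(\det)$ acts trivially on the induced representation. Hence $W_\chi^+$ lies in $W_c$ and acts trivially on $\ell_\chi$.

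This holds for all conjugates of $\chi$, so $W_c$ contains the normal closure of $W_\chi^+$. For $Spin(6)$ this is the transitive Klein four-group in $S_4$, and $W_c$ is a Young subgroup. For $Spin(7)$ it is the whole rotation subgroup, and $W_c$ is generated by reflections. In both cases $W_c=W$, so $c$ is central.

It remains to exclude the central elements that are not squares of central elements. For $Spin(6)$ these are $c=e(\frac12,\frac12,\pm\frac12)$. Take $v=e(\frac14,\frac14,\pm\frac14)$ and $w(x)=(-x_1,-x_2,x_3)$. For $Spin(7)$ the only one is $c=e(1,0,0)$. Take $v=e(\frac12,0,0)$ and $w(x)=-(x_1,x_3,x_2)$. In each case $w\in W_\chi^+$ and $\chi(w(v)v^{-1})=-1$, a contradiction.
\end{proof}

\subsection{Arbitrary rank}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that every $K_i$ satisfies (a), (b) or (c). Replace $K_i$ by $SO(7)$ in case (b); the new product still covers $K$. Multiplying $k_0$ by a central element $z$ identifies $\RR_1$ with $\RR_{z^2}$. Formality now follows from (\ref{cover}) and Theorems \ref{su2}, \ref{positive} and \ref{kleinthm}.

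Conversely, suppose that $\RR_c(K)$ is formal and that $K_i$ has rank at least three. Let $c_i=e(x)$ be the $K_i$-component of a lift of $c$. A connected subdiagram with three nodes determines a simply connected subgroup $K'\subset K_i$, and a Levi subgroup $L\subset K$ covered by $Z(L)_0\times K'$. The variety $\RR_c(L)$ is formal. If $x'$ is the orthogonal projection of $x$ to the Lie algebra of $K'$, then $e(x')$ is the $K'$-component of a lift of $c$.

The listed characters for $Spin(6)$ and $Sp(3)$ are trivial on the central elements of $T_2$. So Corollary \ref{ring} and Proposition \ref{rankthree} give the following.
\begin{enumerate}
\item There is no subdiagram of type $C_3$.
\item A subdiagram $\alpha_1,\alpha_2,\alpha_3$ of type $A_3$ forces $g=1$ and $e(x')=\pm1\in SU(4)$. That is, each $\alpha_j(x)$ is an integer and $(\alpha_1+\alpha_3)(x)$ is even.
\item A subdiagram of type $B_3$ with $K'\to K$ injective forces $g=1$ and $e(x')=1$.
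\end{enumerate}
These hold for every lift of $c$, every choice of $x$, and every base of the root system.

The first statement excludes $C_n$ and $F_4$. The second excludes any diagram containing $A_4$, because adding $h_{\alpha_4}$ to $x$ changes the parity of $(\alpha_1+\alpha_3)(x)$. This leaves $A_3$, $B_3$, $D_4$ and $B_4$. For $A_3$ we obtain (c). For $B_3$ we obtain (b) or (c).

For $D_4$ and $B_4$, apply the second statement to $x_1-x_2,\ x_2-x_3,\ x_3\pm x_4$. It gives $g=1$, all $x_j\in\Z$, and $\sum x_j$ even. Thus $c_i=1$ for every lift, which is (c) for $D_4$. For $B_4$ it implies that $Spin(9)\to K$ is injective. The third statement then applies to the subdiagram on $x_2,x_3,x_4$ with $x=(1,1,0,0)$. But $e(x')=-1\in Spin(7)$, a contradiction.
\end{proof}

\subsection{Types $B_2$ and $G_2$, and the group $SO(7)$}

\begin{proof}[Proof of Theorem \ref{betti}]
The last three formulas were proved in \S\ref{klein}. For the others, Corollary \ref{ring} shows that we must add the Poincar\'e series of the $M^\chi$ and divide by $P_t(BK)$. The trivial character contributes $P_t(K)^g$. Since $c$ is central, $W'$ acts trivially on $\ell_\chi$.

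Let $K$ have rank two and let $\chi\neq1$. Write $\iota$ for contraction with the Euler derivation. By Saito's criterion \cite{Sa}, $E$ is free on $dD/D$ and $\iota\vol/D$. So $N_1^\chi$ has the basis $D,\ dD,\ \iota\vol,\ \vol$. If there are $n_1$ odd and $n_0$ even positive roots, these have degrees
$$2n_1,\quad 2n_1-1,\quad 2n_0+3,\quad 2n_0+2 .$$
All four transform by $\delta$. If $V$ is the graded vector space they span, then
$$M^\chi\cong V^{\otimes g}\otimes(A\otimes\ell_\chi\otimes\delta^g)^{W_\chi}.$$

For $G_2$ the nontrivial characters form one orbit, with $(n_1,n_0)=(4,2)$ and $W_\chi=W'\cong(\Z/2)^2$. The last factor contributes $1+t^4+t^8$.

For $Sp(2)$ there are two nontrivial orbits. The character $x_1+x_2$ has $D=x_1x_2$ and $W_\chi=W$. The character $x_1$ has $D=x_1(x_1^2-x_2^2)$, and $W_\chi$ is the group of sign changes. In both cases $\ell_\chi$ is trivial for $c=1$ and equals $\delta$ for $c=-1$. If $c=(-1)^g$, the last factors are $A^W$ and $A^{W_\chi}$, which contribute $1$ and $1+t^4$. Otherwise they are $x_1x_2A^W$ and $x_1A^{W_\chi}$, which contribute $t^4$ and $t^2(1+t^4)$.

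For $SO(7)$ we sum over the two lifts $\pm1\in Spin(7)$, and keep the characters trivial on the centre. The nontrivial ones form the orbit of $x_1$, for which $W_\chi=W'$ has index three. Here $B=\C[D,f_1,f_2]$, where $D=(x_1^2-x_2^2)(x_1^2-x_3^2)$, $f_1=x_1^2$ and $f_2=x_2^2+x_3^2$. So $N_1^\chi$ has the invariant basis $\{D,dD\}\cdot\wedge(df_1,df_2)$, with series $t^7(1+t)(1+t^3)^2$. The ring $B$ contributes $1+t^4+t^8$.
\end{proof}

\begin{rmk}
For regular $c$, Theorem \ref{positive} confirms the Betti numbers conjectured for $Spin(5)$ and $G_2$ in \cite{B4}. For central $c$, Theorem \ref{betti} corrects two of the expressions in the arXiv version of that paper. The one for $Spin(5)$ with $c=(-1)^g$ has an extra factor $t^2$ in its last term, and the one for $G_2$ has non-integral coefficients when $g=1$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AY} T. Abe and M. Yoshinaga, \emph{Coxeter multiarrangements with quasi-constant multiplicities}, J. Algebra 322 (2009).

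\bibitem{AB} I. Al-Jabea and T. Baird, \emph{Cohomology of GKM-sheaves}, arXiv:1806.01761.

\bibitem{AFP} C. Allday, M. Franz and V. Puppe, \emph{Equivariant cohomology, syzygies and orbit structure}, Trans. Amer. Math. Soc. 366 (2014); arXiv:1111.0957.

\bibitem{B1} T. Baird, \emph{Moduli spaces of flat $SU(2)$-bundles over nonorientable surfaces}, Q. J. Math. 61 (2010); arXiv:0806.1975.

\bibitem{B2} T. Baird, \emph{Moduli of flat $SU(3)$-bundles over a Klein bottle}, arXiv:0901.1604.

\bibitem{B3} T. Baird, \emph{Antiperfection of Yang--Mills Morse theory over a nonorientable surface}, arXiv:0902.4581.

\bibitem{B4} T. Baird, \emph{GKM-sheaves and nonorientable surface group representations}, J. Symplectic Geom. 12 (2014), 867--921; arXiv:1008.1517.

\bibitem{B5} T. Baird, \emph{Classifying spaces of twisted loop groups}, Algebr. Geom. Topol. 16 (2016); arXiv:1312.7450.

\bibitem{BTW} R. Bott, S. Tolman and J. Weitsman, \emph{Surjectivity for Hamiltonian loop group spaces}, Invent. Math. 155 (2004); arXiv:math/0210036.

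\bibitem{HL} N.-K. Ho and C.-C. M. Liu, \emph{Anti-perfect Morse stratification}, arXiv:0808.3974.

\bibitem{HLR} N.-K. Ho, C.-C. M. Liu and D. Ramras, \emph{Orientability in Yang--Mills theory over nonorientable surfaces}, arXiv:0810.4882.

\bibitem{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem{Mi} J. Milnor, \emph{Morse theory}, Princeton University Press, 1963.

\bibitem{PS} D. H. Park and D. Y. Suh, \emph{Semialgebraic $G$ CW complex structure of semialgebraic $G$ spaces}, J. Korean Math. Soc. 35 (1998).

\bibitem{Sa} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980).

\end{thebibliography}

\end{document}
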